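\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Pic}{\mathcal{P}ic}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Tor}{\mathcal I}
\newcommand{\PT}{\mathcal{PI}}
\newcommand{\XX}{\mathfrak X_0}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
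\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\q}{\mathbf q}

\begin{document}

\title[$\SL(n,\C)$ character varieties]{Equivariant cohomology of $\SL(n,\C)$ character varieties and the Prym--Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the action of the Torelli group on the equivariant cohomology of the variety of $\SL(n,\C)$ representations of a closed surface group. In genus at least three and for every $n$, the kernel of the action on composition factors is the Prym--Torelli group of level $n$. For $n=3$ we compute the action, and this group is its kernel. For every even $n\geq4$ the Prym--Torelli group acts non-trivially, and the Johnson homomorphism detects this. We also show that Kirwan surjectivity fails for $\GL(n,\C)$ in degree zero when $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

Daskalopoulos, Wentworth and Wilkin \cite{DWW} computed how the Torelli group acts on the equivariant cohomology of the $\SL(2,\C)$ representation variety of a closed surface. The action is built from Prym representations of double covers, and in genus at least three its kernel is the Prym--Torelli group. The natural guess is that the same holds for $\SL(n,\C)$, with cyclic covers in place of double covers. We show that this is true for every $n$ on composition factors, true as it stands for $n=3$, and false for every even $n\geq 4$.

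Let $M$ be a closed oriented surface of genus $g\geq2$ with base point $p$ and fundamental group $\pi$. Cohomology has complex coefficients. Set
$$H^*_{eq.}(\XX(n))=H^*_{\SL(n,\C)}(\Hom(\pi,\SL(n,\C))).$$
The mapping class group $\Mod(M)$ and the group $\Gamma_n=\Hom(\pi,\mu_n)$ act on this space, and the Torelli group $\Tor(M)$ commutes with $\Gamma_n$. Each $\gamma\in\Gamma_n$ defines a cyclic cover $M_\gamma\to M$ and a rank one local system $\C_\gamma$. For $\gamma\neq1$ the space $W_\gamma=H^1(M,\C_\gamma)$ has dimension $2g-2$. The \emph{Prym--Torelli group of level $n$} is the normal subgroup
$$\PT_n(M)=\{\phi\in\Tor(M):\ \text{for each }\gamma\in\Gamma_n,\text{ some lift of $\phi$ lies in }\Tor(M_\gamma)\}.$$

Let $S(n)$ be the set of $\q=(q_1,\dots,q_{n-1})$ with $0\leq q_j\leq 2g-2$, not all equal to $2g-2$, and $\sum jq_j\equiv0 \bmod n$. Put $|\q|=\sum q_j$. For $\gamma$ of order $n$ define
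$$V(\q,\gamma)=\bigotimes_{j=1}^{n-1}\Lambda^{q_j}W_{\gamma^j}.$$
Deck transformations act trivially on this space, so it is a representation of $\Tor(M)$. Finally, let $\tau$ be the Johnson homomorphism of $\Tor(M)$. It takes values in $\Lambda^3H/\omega\wedge H$, where $H=H_1(M)$ and $\omega$ is the symplectic class.

\begin{theorem}\label{T:main}
\begin{enumerate}
\item For every $n\geq 2$, the group $\Tor(M)$ acts unipotently on $H^*_{eq.}(\XX(n))^{\Gamma_n}$, and $\PT_n(M)$ acts unipotently on $H^*_{eq.}(\XX(n))$. If $g\geq3$, an element of $\Tor(M)$ acts trivially on all composition factors of the $\Mod(M)$-modules $H^k_{eq.}(\XX(n))$ if and only if it lies in $\PT_n(M)$.
\item For $n\leq4$, $\Tor(M)$ acts trivially on $H^*_{eq.}(\XX(n))^{\Gamma_n}$. As representations of $\Tor(M)$,
$$H^k_{eq.}(\XX(3))\simeq H^k_{eq.}(\XX(3))^{\Gamma_3}\oplus\bigoplus_{1\neq\gamma\in\Gamma_3}\ \bigoplus_{\substack{\q\in S(3)\\ |\q|=16g-16-k}}V(\q,\gamma).$$
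If $g\geq3$, the kernel of this action is $\PT_3(M)$.
\item Let $g\geq3$ and let $n\geq4$ be even. Then $\PT_n(M)$ contains elements with $\tau(\phi)\neq0$, and each of them acts on $H^*_{eq.}(\XX(n))$ with infinite order. In particular, the action of $\Mod(M)$ is not semisimple.
\end{enumerate}
\end{theorem}

Besides \cite{DWW}, the closest earlier result is due to Larsen \cite{La}. She treats the smooth twisted character varieties, of degree coprime to $n$. There the kernel of the mapping class group action is commensurable with the kernel of the action on the first cohomology of the $H_1(M,\mathbb Z/n)$-cover. Part (3) shows that the corresponding statement fails in degree zero. The spaces $V(\q,\gamma)$ are familiar from the coprime case \cite{Go,HT}, and the real group $\mathsf U(2,1)$ is treated in \cite{WW}. In degree zero much is now known about Borel--Moore homology and intersection cohomology \cite{Da,DHS,DHKSV}. Because the representation variety is singular, those groups differ from the ones studied here.

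In rank two, the Torelli group acts trivially on the invariant part because that part is generated by tautological classes, that is, by K\"unneth components of Chern classes of the universal bundle \cite{DWWW}. This property is called Kirwan surjectivity. Markman \cite{Mar} proved it for $\GL(n,\C)$ in coprime degree. Cliff, Nevins and Shen \cite{CNS} showed that it fails for groups with disconnected center. It turns out to fail for $\GL(n,\C)$ as well, so the rank two argument cannot be extended.

\begin{theorem}\label{T:kirwan}
For $g\geq2$ and $n\geq4$, the ring $H^*_{\GL(n,\C)}(\Hom(\pi,\GL(n,\C)))$ is not generated by tautological classes.
\end{theorem}

The proof of Theorem \ref{T:main} (1) adapts the reduction to nilpotent endomorphisms that Schiffmann and Mozgovoy--Schiffmann used for counting points \cite{Sc,MS}. Parts (2) and (3) use a form of Hitchin's Morse theory for the singular stack of Higgs bundles. The extension in (3) has the same origin as the one that Cappell, Lee and Miller \cite{CLM} found in the ordinary cohomology of the $\mathsf{SU}(2)$ character variety.

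Two cases remain undecided. We do not know whether the unipotent action of $\PT_n(M)$ is trivial for odd $n\geq5$, nor whether that of $\Tor(M)$ on the invariant part is trivial for $n\geq5$.

Section \ref{S:higgs} sets up the Morse theory. Section \ref{S:factors} proves part (1) of Theorem \ref{T:main}, and Section \ref{S:low} treats ranks three and four. In Section \ref{S:further} we pass to higher rank and prove Theorem \ref{T:kirwan}. The results are collected in Table 1.

\section{Cohomology of Higgs bundles in higher rank}\label{S:higgs}

\subsection{Definitions and monodromy}
Give $M$ a complex structure, with canonical bundle $K$ and Jacobian $J$. We write $\Bun$ and $\Pic$ for stacks of vector bundles and of line bundles of a fixed rank and degree. Let $G=\GL(n,\C)$, $R_n=\Hom(\pi,G)$ and $\X_n=[R_n/G]$. Let $\M_n=[R_n^{Dol}/G]$ be the stack of semistable Higgs bundles $(E,\Phi)$ of rank $n$ and degree zero, where $R_n^{Dol}$ parametrizes those with a frame at $p$ \cite{Si}. In both cases $\varpi$ is the map to the coarse moduli space. By Luna's slice theorem the stalk of $\varpi_*\C$ at $x$ is $H^*(BG_x)$, where $G_x$ is the stabilizer of the closed orbit.

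Use $p$ to identify each component of the Picard variety with $J$. Let $\LL_\gamma$ be the rank one local system on $J$, trivialized at the origin, that pulls back to $\C_\gamma$ under the Abel--Jacobi map. It is multiplicative under tensor product. We pull it back by the determinant to all stacks of bundles or representations.

By Atiyah and Bott \cite{AB}, tautological classes generate the cohomology of $\Bun$ and of the fibers of $\Bun\to J$. The Leray--Hirsch and K\"unneth theorems then give, for $\gamma\neq1$,
\begin{equation}\label{E:basic}
H^*(\Pic,\LL_\gamma)=H^*(\Bun,\LL_\gamma)=0,\qquad H^*(S^qM,\LL_\gamma)=\Lambda^qW_\gamma\ \text{ in degree }q.
\end{equation}
The $\Gamma_n$-covering $\Hom(\pi,\SL(n,\C))\times\Hom(\pi,\C^*)\to R_n$ labels the isotypical summands of $H^*_{eq.}(\XX(n))$ by elements $\gamma\in\Gamma_n$, in such a way that
\begin{equation}\label{E:det}
H^*(\X_n,\LL_\gamma)\simeq H^*_{eq.}(\XX(n))_\gamma\otimes H^*(\Pic).
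\end{equation}
The invariant part corresponds to $\gamma=1$.

Let $B$ be the moduli space of pointed curves with level $2n$ structure. Then $\pi_1(B)$ is a normal subgroup of finite index in the pointed mapping class group. It contains the pointed Torelli group and acts on both sides of \eqref{E:det}. All our constructions can be made over $B$. In any given degree, the resulting cohomology groups form local systems over a dense Zariski open set, whose fundamental group surjects onto $\pi_1(B)$. We shrink $B$ in this way without comment, and all exact sequences below respect monodromy.

Let $\mathcal P_\gamma$ consist of those elements of the pointed Torelli group whose base point preserving lift lies in $\Tor(M_\gamma)$. Pushing the base point changes this lift by an arbitrary deck transformation. Hence each element of $\PT_n(M)$ has a representative in $\mathcal P_\gamma$.

\begin{proposition}\label{P:naht}
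There is an isomorphism $H^*(\X_n,\LL_\gamma)\simeq H^*(\M_n,\LL_\gamma)$ that carries the action of mapping classes to monodromy.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the space of harmonic bundles with a unitary frame at $p$. By \cite[\S7]{Si}, it maps continuously and $\mathsf U(n)$-equivariantly to $R_n$ and $R_n^{Dol}$, is proper over the two coarse spaces, and identifies them homeomorphically. All of this holds in families. The fiber of $\mathcal U$ over $x$ is the quotient of $\mathsf U(n)$ by a maximal compact subgroup of $G_x$. So the maps from $[\mathcal U/\mathsf U(n)]$ to $\X_n$ and $\M_n$ induce isomorphisms on the stalks of the direct images on the coarse space. Apply this over a point and over a small ball in $B$.
\end{proof}

\subsection{Local cohomology}
The next two lemmas hold with coefficients in $\LL_\gamma$ and respect mixed Hodge structures. The first is the standard Fourier transform for cones.

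\begin{lemma}\label{L:fourier}
Let $u:A\to A'$ be a map of vector bundles on a quotient stack. Put $c=\rk A-\rk A'$, $\K=\ker u$ and $\K^\vee=\ker u^*$. Then
$$H_c^*(\K)\simeq H_c^{*-2c}(\K^\vee)(-c),\qquad H^*(\K,\K\setminus0)\simeq H^{*-2c}(\K^\vee,\K^\vee\setminus0)(-c).$$
\end{lemma}

\begin{proof}
Write $q$ for each projection to the base. The hypersurface $O=\{\langle ux,y\rangle=1\}$ in $A\oplus A'^*$ is an affine bundle over $A\setminus\K$ and over $A'^*\setminus\K^\vee$. Hence the cone of the Gysin map $q_!\C_O[-2]\to q_!\C_{A\oplus A'^*}$ equals both $q_!\C_\K[-2\rk A']$ and $q_!\C_{\K^\vee}[-2\rk A]$, up to the matching Tate twists. For a cone, $q_!\C$ is also the local cohomology complex of the zero section.
\end{proof}

The second is an algebraic version of \cite[Prop.\ 3.1]{DWWW}. Let a reductive group $G$ act on a variety $R$. Let $\lambda$ be a cocharacter, with centralizer $G_\lambda$ and parabolic subgroups $P^\pm$. Let $Z$ be a $G_\lambda$-stable open subset of the fixed locus of $\lambda$, with attracting and repelling schemes $Y^\pm$. We call $\Z=[Z/G_\lambda]$ the \emph{center} and $\N=[Y^-/P^-]$ the \emph{negative stack}.

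\begin{lemma}\label{L:morse}
Suppose that $G\times_{P^+}Y^+\to R$ is a homeomorphism onto a closed subset $S$. Then pull-back gives an isomorphism $H_G^*(R,R\setminus S)\simeq H^*(\N,\N\setminus\Z)$.
\end{lemma}

\begin{proof}
Braden's theorem \cite{Br,DG} says that pull-back is an isomorphism
$$H^*_{G_\lambda}(R,R\setminus Y^+)\simeq H^*_{G_\lambda}(Y^-,Y^-\setminus Z).$$
Projecting $S$ to $G/P^+$ shows that the preimage of $S$ in $Y^-$ is $P^-\times_{G_\lambda}Z$. The submanifold-like inclusions $Y^+\subset S$ and $Z\subset P^-\times_{G_\lambda}Z$ are fibers over the base points of $G/P^+$ and of its open cell, so they have the same normal bundle. Their Thom isomorphisms turn Braden's isomorphism into the stated one.
\end{proof}

In moduli terms, $S$ consists of the objects that carry a filtration with graded object in $\Z$, and $\N$ parametrizes objects filtered in the opposite order. For a filtration by Higgs subbundles of degree zero in a semistable bundle, properness of Quot schemes reduces the hypothesis to uniqueness of the filtration.

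\subsection{Morse theory for the scaling action}
Let $T=\C^*$ act by scaling $\Phi$, and write $H^*(BT)=\C[s]$. A \emph{graded Higgs bundle} is a sum $E=\bigoplus_{a\in\mathbb Q}E_a$ with $\Phi(E_a)\subset E_{a-1}\otimes K$. We call $a$ the \emph{level}, and the list of ranks from the top level down the \emph{type}. The semistable ones of degree zero form an abelian category of finite length, and \emph{subobject} refers to this category.

Fixing the rank and degree of each $E_a$ gives a stack $\G$. It is open and closed in the quotient by $G_\lambda$ of the fixed locus of a rational cocharacter $(\lambda,1)$ of $G\times T$. We say that $E$ is \emph{balanced} if
$$\sum a\rk E_a=0,\qquad\text{and}\qquad \sum a\rk F_a\geq0\ \text{ for every subobject }F.$$
Let $\Z\subset\G$ be the open substack of balanced objects.

\begin{lemma}\label{L:strat}
The stack $\M_n$ has a finite increasing filtration by $T$-stable open substacks such that each successive difference satisfies Lemma \ref{L:morse} for $G\times T$. The centers are the stacks $\Z$.
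\end{lemma}

\begin{proof}
Embed the coarse space $T$-equivariantly in a projective space. Let $w(x)$ be the least weight of a nonzero coordinate of $x$. The sets $\{w\leq w_0\}$ are open. Since the Hitchin map is proper, every point has a limit as $t\to0$. So $\{w=w_0\}$ is covered by invariant affine open sets $O\subset\{w\leq w_0\}$ in which it is exactly the set of points that have a limit.

The preimage of $O$ in $R_n^{Dol}$ is affine. In it, the preimage of $\{w=w_0\}$ is the unstable locus for the standard character of $T$. The theorem of Kempf and Hesselink \cite{Ke,He,Ho} stratifies this locus in the required form. The stratum of a point is given by the rational cocharacter $(\lambda,1)$ of least norm $\operatorname{tr}\lambda^2$ under which the point has a limit. This does not depend on $O$, so the strata glue.

The center consists of the fixed points for which $\lambda$ is itself optimal, and this can be tested on cocharacters commuting with $\lambda$. Such competitors are obtained by shifting all levels and by raising the levels of subobjects. Raising $F$ by $\varepsilon$ changes the norm by $2\varepsilon\sum a\rk F_a+O(\varepsilon^2)$. By convexity, $\lambda$ is optimal exactly when $E$ is balanced.
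\end{proof}

Let $\End_b$ denote the bundle of endomorphisms of $E$ that raise the level by $b$. Deformations of weight $b$ are governed by the complex $\End_b\to\End_{b-1}\otimes K$ (cf.\ \cite{GHS}). By Serre duality, its $\mathbb H^2$ is dual to the space of Higgs endomorphisms that raise the level by $1-b$. The case $b=0$ governs $\G$, and the cases $b<0$ govern $\N\to\Z$.

\begin{lemma}\label{L:end}
Let $E$ be balanced of rank $n\leq4$, with a nonzero endomorphism raising the level by $e\geq1$. Then $e=1$ and $n=4$. Moreover, $E$ has type $(2,2)$ with degrees $(d,-d)$, or type $(1,2,1)$ with degrees $(d,0,-d)$, where $d>0$.
\end{lemma}

\begin{proof}
Some simple object $U$ and its shift by $e$ are both composition factors of $E$. Simple objects occupy consecutive levels. The bottom level of $E$ is $\Phi$-invariant and has $a<0$, so its degree is negative. It therefore meets a composition factor that occupies at least two levels. Dually, so does the top level.

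If $U$ has rank one, the only room left is for one factor of type $(1,1)$, which must meet both extreme levels. This gives the first case. If $U$ has rank two, it has type $(1,1)$. Were $e>1$, the two lowest levels would form a subobject with $\sum a\rk F_a<0$. This gives the second case.
\end{proof}

\begin{proposition}\label{P:perfect}
For $n\leq4$, the space $H^*(\M_n,\LL_\gamma)$ has a finite filtration with graded pieces $H^{*-2\mu}(\Z,\LL_\gamma)(-\mu)$, where
$$\mu=-\sum_{b<0}\chi(\End_b\to\End_{b-1}\otimes K).$$
Each restriction $H^*(\G,\LL_\gamma)\to H^*(\Z,\LL_\gamma)$ is surjective.
\end{proposition}

\begin{proof}
By Lemma \ref{L:end}, $\N\to\Z$ is smooth, of relative dimension $\mu$. By Lemma \ref{L:morse}, the $T$-equivariant local cohomology of the stratum is a shift of $H_T^*(\Z,\LL_\gamma)=H^*(\Z,\LL_\gamma)[s]$. Its map to $H_T^*(\Z,\LL_\gamma)$ is multiplication by the Euler class $e$ of the normal bundle of $\Z$ in $\N$. The normal weights are nonzero, so $e=cs^\mu+\cdots$ with $c\in\C^*$, and multiplication by $e$ is injective. As in \cite{AB}, the long exact sequences break into short exact sequences of free $\C[s]$-modules. Reducing modulo $s$ gives the filtration.

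For $z\in H^*(\Z,\LL_\gamma)$, the class $ez$ extends to $H_T^*(\M_n,\LL_\gamma)$. Pull this extension back to $H^*(\G,\LL_\gamma)[s]$ and take the coefficient of $s^\mu$. The result restricts to $cz$.
\end{proof}

\section{Action of the Torelli group on composition factors}\label{S:factors}

Fix $\gamma\in\Gamma_n$ and write $\LL=\LL_\gamma$. Call a monodromy representation \emph{small} if $\mathcal P_\gamma$ acts on it unipotently. Smallness is preserved by subquotients, extensions, duals and tensor products. When we say that a stack has small cohomology, we mean this for coefficients in every product of powers of $\LL$, pulled back by the determinants of the bundles being parametrized. By \eqref{E:basic} and \cite{AB}, both $M$ and $\Bun$ have small cohomology.

\subsection{Compact supports}
Let $\F_\alpha$ be the stack of chains of injective sheaf maps $G_m\hookrightarrow\cdots\hookrightarrow G_1$ between vector bundles whose ranks and degrees are prescribed by $\alpha$. Let $\F_\alpha^{\leq N}$ be the open substack where $G_1$ has no subsheaf of slope greater than $N$. It has finite type.

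\begin{lemma}\label{L:chains}
The stack $\F_\alpha^{\leq N}$ is smooth and has small cohomology.
\end{lemma}

\begin{proof}
The stack $\F_\alpha$ is open in an iterated vector bundle stack over a product of stacks of coherent sheaves. Hence it is smooth, and it has open substacks of finite type whose complements have arbitrarily large codimension. So only finitely many of the strata below contribute to any given degree.

First stratify by the colengths of the $G_{i+1}$ in their saturations in $G_i$. A stratum is built from $G_m$ by alternating two steps: a Hecke modification, and an extension by an arbitrary vector bundle. Factor each modification into elementary ones. This gives a smooth stack that is proper, surjective and generically finite over the stratum, so pull-back to it is injective on cohomology. That stack is a tower of projective bundles and vector bundle stacks over a product of copies of $\Bun$ and $M$, and the coefficients come from this product. Its cohomology is therefore small. The Gysin sequences show that $\F_\alpha$ has small cohomology.

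Now stratify by the Harder--Narasimhan type of $G_1$ and by the numerical types of the chains induced on its factors. The complex $R\Hom$ between filtered sheaves on a curve has amplitude $[0,1]$. So each stratum is an iterated vector bundle stack over a product of stacks $\F^{ss}_{\alpha'}$, where $ss$ means that the largest bundle is semistable. By induction on the rank, all $\F_\alpha^{ss}$ have small cohomology. Then so do all the strata, and $\F_\alpha^{\leq N}$ is a finite union of strata.
\end{proof}

\begin{proposition}\label{P:compact}
For all $r$ and $j$, the group $H_c^*(\X_r,\LL^j)$ is small.
\end{proposition}

\begin{proof}
Choose $N$ so that no flat bundle of rank $r$ has a subsheaf of slope greater than $N$. All bundles in this proof are required to have this property.

\emph{Nilpotent endomorphisms.} Stratify the stack of pairs $(E,f)$ with $f$ nilpotent by the ranks and degrees of $G_i=\ker f^i/\ker f^{i-1}$. The map $f$ makes these bundles into a chain, and $E$ satisfies the slope bound if and only if $G_1$ does. Let $(E',f')$ be the pair induced on $E/G_1$. Given $(E',f')$ and $G_2\hookrightarrow G_1$, the pair $(E,f)$ amounts to an extension of $E'$ by $G_1$, together with an identification of its restriction to $\operatorname{im}f'$ with the push-out of $0\to G_2\to E'\to\operatorname{im}f'\to0$. Such data form a torsor under $R\Hom(\coker f',G_1)[1]$. So each stratum is a tower of torsors under vector bundle stacks over some $\F^{\leq N}_\alpha$ (this is dual to the description in \cite[\S3]{Sc}). By Lemma \ref{L:chains} and Poincar\'e duality, its compactly supported cohomology is small.

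\emph{Arbitrary endomorphisms.} Let $\mathcal E$ be the stack of all $(E,f)$ with $E$ of rank $r$ and degree zero. Let $a_i$ be the eigenvalues of $f$ and $d_i$ the degrees of the generalized eigenbundles. The Atiyah class of $E$ pairs to zero with nilpotent endomorphisms. So its pairing with $f$ vanishes exactly on $\mathcal E_0=\{\sum a_id_i=0\}$.

Stratify $\mathcal E$ and $\mathcal E_0$ by the ranks and degrees of the generalized eigenbundles. Each stratum is a finite quotient of a product of stacks of nilpotent pairs with a variety of eigenvalues, and this variety does not depend on the curve. Hence $H^*_c(\mathcal E,\LL^j)$ and $H^*_c(\mathcal E_0,\LL^j)$ are small.

\emph{Connections.} Let $0\to\End E\otimes K\to A_E\to\mathcal O\to0$ be the Atiyah extension. The cone $\K$ with fibers $H^0(A_E)$ parametrizes bundles with a $t$-connection, $t\in\C$. Its dual cone is an affine bundle over $\mathcal E_0$. The subcone $\K_0=\{t=0\}$ has dual cone $\mathcal E$. By Lemma \ref{L:fourier}, the compactly supported cohomology of $\K$ and of $\K_0$ is small, and hence so is that of $\K\setminus\K_0$. The latter is the product of $\C^*$ with the stack of holomorphic connections. That stack is analytically isomorphic to $\X_r$, in families.
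\end{proof}

\subsection{Ordinary cohomology}
Let $X_r$ be the coarse space of $\X_r$, and $X_r^{irr.}$ its irreducible locus. The space $X_r$ is stratified by smooth varieties $i_\sigma:X_\sigma\hookrightarrow X_r$. The points of $X_\sigma$ are sums $\rho=\bigoplus\rho_i^{\oplus m_i}$ of distinct irreducibles with given ranks $r_i$ and multiplicities $m_i$. Ordering the summands gives a finite Galois cover $\widetilde X_\sigma\to X_\sigma$. Here $\widetilde X_\sigma$ is the complement of the diagonals in $\prod X^{irr.}_{r_i}$.

\begin{lemma}\label{L:constant}
The cohomology sheaves of $i_\sigma^*\varpi_!\C$ and $i_\sigma^!\varpi_*\C$ become constant on $\widetilde X_\sigma$, with trivial action of mapping classes.
\end{lemma}

\begin{proof}
We use the following local model \cite{GM}, \cite[\S5]{Da}. \'Etale locally on the coarse space, $\X_r$ near $\rho$ is $[Q/G_\rho]$, where $Q\subset H^1(M,\End\rho)$ is the cone on which the cup product bracket vanishes. This cone is the product of the space of $G_\rho$-invariants, which models $X_\sigma$, with a cone $Q'$ in
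$$\bigoplus_iH^1(\End\rho_i)\otimes\mathfrak{sl}_{m_i}\ \oplus\ \bigoplus_{i\neq j}H^1(\Hom(\rho_i,\rho_j))\otimes\Hom(\C^{m_i},\C^{m_j}).$$

Deform $\X_r$ to the normal cone of the substack of semisimple representations of type $\sigma$. This construction is equivariant for mapping classes and commutes with \'etale maps. In the local model it is a product with $\C$, because $Q'$ is a cone. So the sheaves in question extend to equivariant local systems on $X_\sigma\times\C$, and we may compute them on the normal cone.

The equations of $Q'$ involve only the Poincar\'e pairings. Consider the bundle over $\widetilde X_\sigma$ whose fiber parametrizes bases of the $\rho_i$, symplectic bases of the $H^1(\End\rho_i)$, and bases of the $H^1(\Hom(\rho_i,\rho_j))$ for $i<j$. Over this bundle the normal cone is equivariantly a product with $[Q'/G_\rho]$. The fibers of the bundle are connected, and the lemma follows.
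\end{proof}

\begin{proposition}\label{P:small}
The group $H^*(\X_n,\LL)$ is small.
\end{proposition}

\begin{proof}
We show by induction on $r$ that $X^{irr.}_r$ has small compactly supported cohomology. If this holds in all ranks $r_i$, then it holds for $\widetilde X_\sigma$, by a second induction on the number of summands, because the diagonals are unions of spaces $\widetilde X_{\sigma'}$. By Lemma \ref{L:constant}, the reducible strata therefore make small contributions to $H_c^*(X_r,\varpi_!\LL^j)$. By Proposition \ref{P:compact}, so does the irreducible stratum. Its contribution is $H_c^*(X_r^{irr.},\LL^j)\otimes H_c^*(B\C^*)$, which completes the induction.

Now $H^*(\X_n,\LL)$ is the abutment of a spectral sequence whose terms are the groups $H^*(X_\sigma,i_\sigma^!\varpi_*\LL)$. These are small by Lemma \ref{L:constant} and Poincar\'e duality on $\widetilde X_\sigma$.
\end{proof}

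\subsection{Prym representations}
Let $\gamma$ have order $n$. Consider graded Higgs bundles $L_1\oplus\cdots\oplus L_n$ of degree zero in which $\Phi:L_j\to L_{j+1}\otimes K$ vanishes on a divisor $D_j$ of degree $q_{n-j}$. Their determinant is
$$L_1^n\otimes K^{-n(n-1)/2}\otimes\mathcal O\Big(\sum(n-j)D_j\Big).$$
So they exist if and only if $\sum jq_j\equiv0\bmod n$, and they form the stack $\Z_\q=\Pic\times\prod S^{q_j}M$. Over $B$, the class of $K$ is twice that of a theta characteristic, so the first two factors of the determinant do not affect $\LL$. By \eqref{E:basic},
\begin{equation}\label{E:chains}
H^{*+|\q|}(\Z_\q,\LL)=V(\q,\gamma)\otimes H^*(\Pic).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main} (1)]
The assertions of unipotence follow from Proposition \ref{P:small} and \eqref{E:det}. A normal subgroup that acts unipotently acts trivially on composition factors. Conversely, let $g\geq3$ and suppose that $\phi\in\Tor(M)$ acts trivially on all composition factors.

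Let $\gamma$ have order $n$ and let $\q\in S(n)$. The degrees of the $L_j$ are non-increasing and not all equal, so the Higgs bundles in $\Z_\q$ are stable. They form a component of the $T$-fixed locus in the coarse space. By the localization theorem on that space, the image of $H_T^*(\M_n,\LL)$ in $H^*(\Z_\q,\LL)[s]$ contains $s^NH^*(\Z_\q,\LL)$ for some $N$. So the composition factors of $V(\q,\gamma)$ occur in $H^*(\M_n,\LL)$. Since $V(\q,\gamma)$ is semisimple \cite[4.2.6]{De}, $\phi$ acts trivially on it.

Let $e_j$ denote the standard basis vectors. As $2g-2\geq4$, the set $S(n)$ contains $e_j+e_{n-j}$. Hence a lift of $\phi$ acts on each $W_{\gamma^j}$ by a scalar $c_j$, and $c_jc_{n-j}=1$. The set also contains $e_1+e_j+e_{n-j-1}$ for $1\leq j\leq n-2$, which gives $c_{j+1}=c_1c_j$. Thus $c_j=c_1^j$ and $c_1^n=1$, so the lift acts on $H^1(M_\gamma)$ as a deck transformation does. Every element of $\Gamma_n$ is a power of one of order $n$, so $\phi\in\PT_n(M)$.
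\end{proof}

\section{Action of the Torelli group in ranks three and four}\label{S:low}

\subsection{Purity}

\begin{proposition}\label{P:pure}
If $n\leq3$, or if $n=4$ and $\gamma=1$, then $H^k(\M_n,\LL_\gamma)$ is pure of weight $k$, and its monodromy is semisimple.
\end{proposition}

\begin{proof}
The Hitchin map is proper and $T$ contracts its base. So $H^*(\M_n,\LL_\gamma)$ is the cohomology of the projective nilpotent cone with coefficients in $\varpi_*\LL_\gamma$. The stalks of this complex are pure, so $H^k$ has weights at most $k$.

For the opposite bound, Proposition \ref{P:perfect} reduces us to showing that $H^k(\Z)$ or $H^k(\G)$ has weights at least $k$. This is automatic for smooth stacks. Only the two types in Lemma \ref{L:end} remain, with trivial coefficients.

Let $\mathcal S\subset\G$ be the locus where $E$ has a subobject $A$ of type $(1,0)$, respectively $(1,1,0)$. This subobject is unique: it is $\ker\Phi$ on the top level, respectively the subobject generated by the top level. Since $d>0$, the image of a nonzero endomorphism raising the level by one must be such an $A$. So $\G\setminus\mathcal S$ is smooth. For the same reason the center $\mathcal Y$ of $\mathcal S$, which parametrizes the semistable pairs $(A,A')$ with $A'$ of the type of $E/A$, is smooth.

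We have $\Hom(A,A')=0$, and the negative stack is the cone $\Ext^1(A,A')$. Its dual cone $\K^\vee$ consists of the maps $A'\to A$ that raise the level by one. By Lemmas \ref{L:fourier} and \ref{L:morse}, the local cohomology of $\mathcal S$ is $H^{*-2c}(\K^\vee,\K^\vee\setminus0)(-c)$ for some $c$. It therefore suffices to prove that $H^*(\mathcal Y)\to H^*(\K^\vee\setminus0)$ is surjective, since the local cohomology then embeds in $H^{*-2c}(\mathcal Y)(-c)$.

For type $(1,2,1)$, a nonzero map $A'\to A$ is an isomorphism. So $\K^\vee\setminus0\to\mathcal Y$ is a diagonal map, and surjectivity is clear. For type $(2,2)$, a nonzero map is surjective with kernel $U$ of type $(1,1)$. So $\K^\vee\setminus0$ is a vector bundle stack over the stack $\Pic\times\Pic\times S^qM$ of pairs $(A,U)$. By \cite{Mac}, its cohomology is generated by the K\"unneth components of $c_1(A)$ and of the first Chern classes of the two levels of $U$. These are linear combinations of the corresponding classes for $A$ and $A'$, so they come from $\mathcal Y$.

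This proves purity. Semisimplicity follows from Deligne's theorem for polarizable variations of Hodge structure \cite[4.2.6]{De}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (2)]
The first assertion follows from part (1), Proposition \ref{P:pure} and \eqref{E:det}. Now let $n=3$ and $\gamma\neq1$. A balanced object is the direct sum of balanced objects, one for each class of levels modulo $\mathbb Z$, and each of these occupies consecutive levels. We claim that $H^*(\Z,\LL_\gamma)=0$ unless the type is $(1,1,1)$ with integer levels.

If there are two summands, $\Z$ has a factor $\Pic$ and \eqref{E:basic} applies. For type $(3)$, $\Z$ is the stack of semistable bundles. The claim then follows from \eqref{E:basic} and the Harder--Narasimhan stratification, by induction on the rank.

For type $(1,2)$ we have a nonzero map $\Phi:L\to V\otimes K$ with $\deg V<0$. Let $Q$ be the quotient of $V$ by the saturated image of $L\otimes K^{-1}$. The object lies in $\Z$ if and only if $\deg Q\geq0$ and $V$ has no line subbundle $L'$ of degree at least zero. The smooth stack defined by the first condition alone is stratified by $\deg Q$. The strata are vector bundle stacks over $\Pic\times S^qM\times\Pic$, where the last factor parametrizes $Q$. The locus where the second condition fails is stratified by $\deg L'$. Its strata are vector bundles over the stacks of pairs consisting of $L'$ and a nonzero map $L\to(V/L')\otimes K$. Each stratum of either kind has a factor $\Pic$, for $Q$ or for $L'$, on which the coefficients restrict to $\LL_\gamma$. The Gysin sequences prove the claim. Type $(2,1)$ is dual.

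The remaining centers are stacks $\Z_\q$, and by \eqref{E:chains} those with nonzero cohomology are indexed by $S(3)$. Riemann--Roch gives $\mu=8g-8-|\q|$. So $V(\q,\gamma)\otimes H^*(\Pic)$ appears in $H^*(\M_3,\LL_\gamma)$ starting in degree $2\mu+|\q|=16g-16-|\q|$. Semisimplicity splits the filtration, and we cancel $H^*(\Pic)$ in \eqref{E:det}. The statement about the kernel follows from semisimplicity and part (1).
\end{proof}

\subsection{A singular critical set in rank four}\label{S:critical}
Put $\ell=2g-2$. From now on $\G$ is the stack of semistable graded Higgs bundles
$$\Phi:E_+\to E_-\otimes K,\qquad \rk E_\pm=2,\quad\deg E_\pm=\pm(g-1),$$
with levels $\pm\frac12$. Its balanced locus $\Z$ has $\mu=8g-8$. Let $\G^\circ\subset\G$ be the locus where $\det\Phi\neq0$.

On $\G\setminus\G^\circ$ the map $\Phi$ has rank one. Let $L_+$ be its kernel, let $C\otimes K$ be its saturated image, and let $L_-=E_-/C$. Semistability gives $\deg(E_+/L_+)\geq g-1\geq\deg(C\otimes K)$. So equality holds, and $\Phi$ identifies $E_+/L_+$ with $C\otimes K$. Thus $E$ has a unique filtration with successive quotients $L_+$, $(C\otimes K\xrightarrow{\,1\,}C\otimes K)$ and $L_-$, all of degree zero.

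In an object filtered in the opposite order, the isomorphism in the middle splits off as a direct summand. So the negative stack $\N$ parametrizes the objects
$$E_+=(C\otimes K)\oplus L_+,\qquad E_-=C\oplus L_-,\qquad\Phi=1\oplus\varphi,\qquad\varphi\in\Hom(L_+,L_-\otimes K).$$
It retracts onto $\Pic\times\Pic\times\Pic$. Its open part $\varphi\neq0$ is $\N^\circ=\A\times S^\ell M$, where $\A=\Pic\times\Pic$ parametrizes $(C,L_-)$. For any $\gamma$, Lemma \ref{L:morse} gives
\begin{equation}\label{E:slice}
H^*(\G,\G^\circ;\LL_\gamma)\simeq H^*(\N,\N^\circ;\LL_\gamma).
\end{equation}

For the rest of this section $\gamma$ has order two and $\LL=\LL_\gamma$. Then $H^*(\N,\LL)=0$, so there is an exact sequence
\begin{equation}\label{E:r}
H^k(\G,\LL)\longrightarrow H^k(\G^\circ,\LL)\xrightarrow{\ r\ }H^k(\N^\circ,\LL),
\end{equation}
where $r$ is restriction. On $\G^\circ$ we have $\det E=(\det E_-\otimes K)^2(-D)$, where $D\in S^\ell M$ is the divisor of $\det\Phi$. So $\LL$ is pulled back from $S^\ell M$. Let $x_0$ generate the line $H^*(S^\ell M,\LL)=\Lambda^\ell W_\gamma$. Then $H^*(\N^\circ,\LL)=H^*(\A)\,x_0$.

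\begin{lemma}\label{L:GZ}
Restriction is an isomorphism $H^*(\G,\LL)\simeq H^*(\Z,\LL)$.
\end{lemma}

\begin{proof}
An object fails to be balanced exactly when $E_-$ has a line subbundle of degree zero or $E_+$ has a line quotient of degree zero. Each is unique if it exists. Remove these two closed loci in turn and apply Lemma \ref{L:morse}. In each case the negative stack is a vector bundle over the center: its fiber is the $H^1$ of a line bundle of negative degree. The center has a factor $\Pic$ for the line bundle of degree zero, so the local cohomology vanishes by \eqref{E:basic}.
\end{proof}

On $\A\times M$ write
\begin{equation}\label{E:c1}
c_1(L_-\otimes C^{-1})=u+\epsilon+(g-1)[p],\qquad u\in H^2(\A),\quad\epsilon\in H^1(J)\otimes H^1(M).
\end{equation}
We identify $H^1(J)$ with $H$, so that $\int_M\epsilon^2$ is a multiple of $\omega$. The map $(\det E_-,\,L_-\otimes C^{-1})$ identifies $H^*(\A)$ with $H^*(\Pic)\otimes\Lambda^*H[u]$. Killing the classes of positive degree in the first factor gives a surjection
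$$H^*(\A)\longrightarrow\overline A=\Lambda^*H[u]/(\omega,u^2).$$

\begin{lemma}\label{L:image}
Let $g\geq3$. If $\eta\in H^5(\A)$ and $\eta x_0$ lies in the image of $r$, then $\eta$ maps to zero in $\overline A$.
\end{lemma}

\begin{proof}
Let $\HH\supset\G^\circ$ be the smooth stack of all injective maps $\Phi$ with the given ranks and degrees. A graded subbundle of positive degree $e$ has type $(0,1)$, $(1,2)$ or $(1,1)$. The first two cases are Harder--Narasimhan conditions on $E_-$ and on $E_+$, of codimension $2g-2+2e$. In the third case, for fixed degrees, the stack of extensions is smooth and irreducible, and Riemann--Roch gives its dimension as $\dim\HH-(2g-2+e)$. The local system $\LL$ is non-trivial on it, because the points of $D$ move freely.

So $\HH\setminus\G^\circ$ has codimension at least $2g-1$, and $\LL$ is generically non-trivial on each component of that codimension. Its local cohomology therefore vanishes in degrees up to $4g-2$. As $\ell+5\leq4g-3$, every class in $H^{\ell+5}(\G^\circ,\LL)$ extends to $\HH$.

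Factoring $\Phi$ into $\ell$ elementary modifications gives a stack $\widetilde\HH\to\HH$ that is a tower of $\mathbb P^1$-bundles over $\Bun\times M^\ell$, where $\Bun$ parametrizes $E_-$. So $H^*(\widetilde\HH,\LL)$ is spanned by products of classes from $H^*(\Bun)$, classes from $W_\gamma^{\otimes\ell}$, and the first Chern classes $h_i$ of the successive quotient lines.

The map $\A\times M^\ell\to\N^\circ\to\HH$ lifts to $\widetilde\HH$. On $\A\times M^\ell$, the class $h_i$ equals $c_1(L_-|_p)$ modulo classes of positive degree on $M^\ell$, and the latter annihilate $W_\gamma^{\otimes\ell}$. Hence $\eta$ lies in the subalgebra generated by $c_1(L_-|_p)$ and the K\"unneth components of $c_1(E_-)$ and of
$$\Delta=c_1(E_-)^2-4c_2(E_-).$$
On $\A\times M$ the class $\Delta$ is the square of \eqref{E:c1}. So this subalgebra maps into $\C\oplus\C u\oplus uH\subset\overline A$, which is zero in degree five.
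\end{proof}

\subsection{The Johnson homomorphism}
Let $\phi$ lie in the pointed Torelli group, with mapping torus $M_\phi$. The classes in $H^1(M_\phi)$ that vanish on the section $p$ form a copy of $H^1(M)$. Their triple cup product is an element $\tilde\tau(\phi)\in\Lambda^3H$, whose class modulo $\omega\wedge H$ is $\tau(\phi)$. This is one of Johnson's definitions \cite{Jo}. The use of mapping tori in the next proof follows \cite{CLM}.

\begin{proposition}\label{P:four}
Let $g\geq3$ and let $\gamma$ have order two. If $\phi\in\mathcal P_\gamma$ and $\tau(\phi)\neq0$, then $\phi$ acts non-trivially on $H^{18g-12}(\X_4,\LL_\gamma)$.
\end{proposition}

\begin{proof}
We have $2\mu+\ell+6=18g-12$. By Propositions \ref{P:naht} and \ref{P:perfect} and Lemma \ref{L:GZ}, it suffices to show that $\phi$ acts non-trivially on $H^{\ell+6}(\G,\LL)$.

Choose a loop in $B$ with monodromy $\phi$. A subscript $\phi$ denotes the total space over this loop, and $t$ generates $H^1(S^1)$. The class $x_0$ is invariant, so it extends to $(S^\ell M)_\phi$, and $H^*(\N^\circ_\phi,\LL)=H^*(\A_\phi)\,x_0$. On $\G^\circ_\phi$ define
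$$\beta=\Delta|_p,\qquad v=\tfrac2\ell\,c_1(R\Gamma(M,\coker\Phi))-c_1(E_-|_p),$$
$$\xi=\int_M\big((\Delta-\beta)^2-4\beta\Delta\big)+8(g-1)v^3.$$

We compute $r(\xi x_0)$. Formula \eqref{E:c1} holds over the loop with $\epsilon=\sum e_i\alpha_i$. Here the $\alpha_i\in H^1(M_\phi)$ vanish on $p$, and the dual classes $e_i\in H^1(J_\phi)$ vanish on the zero section. Indeed, this sum and the Chern class of the normalized Poincar\'e bundle agree on a fiber and vanish on both axes, so they are equal. As $M_\phi$ has dimension three,
$$\epsilon[p]=[p]^2=\epsilon^4=0,\qquad\int_M\epsilon=0,\qquad\int_M\epsilon^3=\pm6\,t\,\tilde\tau(\phi).$$
Therefore $\beta=u^2$ and $\Delta-\beta=2u\epsilon+\epsilon^2+2(g-1)u[p]$, which gives
$$\int_M\big((\Delta-\beta)^2-4\beta\Delta\big)=4u\int_M\epsilon^3-8(g-1)u^3.$$

On $\N^\circ$ we have $\coker\Phi=(L_-\otimes K)|_D$, so $vx_0=ux_0$ on a fiber. Over the loop, it follows that $vx_0=(u+tw)x_0$ for some $w\in H^1(\A)$. Consequently
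\begin{equation}\label{E:eta}
r(\xi x_0)=t\,\eta\,x_0,\qquad\eta=\pm24\,u\,\tilde\tau(\phi)+24(g-1)u^2w.
\end{equation}
The image of $\eta$ in $\overline A$ is $\pm24\,u\,\tau(\phi)$, which is nonzero.

On a fiber, \eqref{E:eta} says that $r(\xi x_0)=0$. By \eqref{E:r}, $\xi x_0$ is then the restriction of a class $x\in H^{\ell+6}(\G,\LL)$. Suppose that $x$ is $\phi$-invariant. By the Wang sequence it extends to $\G_\phi$, and on $\G_\phi^\circ$ the difference $\xi x_0-x$ is the image of some $z\in H^{\ell+5}(\G^\circ,\LL)$ under the Wang map.

The class $x$ restricts to zero on $\N_\phi^\circ$, because $H^*(\N_\phi,\LL)=0$. The Wang map for $\N^\circ$ is injective, because $\phi$ acts trivially on $H^*(\N^\circ,\LL)$. So \eqref{E:eta} gives $r(z)=\eta x_0$, contrary to Lemma \ref{L:image}.
\end{proof}

\section{Higher rank and further results}\label{S:further}

\subsection{Restriction to Levi subgroups}
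Let $G'=\GL(a,\C)\times\GL(b,\C)$, and let $e\in H^*(BG')$ be the Euler class of $\Hom(\C^a,\C^b)$.

\begin{lemma}\label{L:levi}
Multiplication by $e$ is injective on $H^*(\X_a\times\X_b,\LL_\gamma)$. For some $N$, the image of
$$H^*(\X_{a+b},\LL_\gamma)\otimes H^*(BG')\longrightarrow H^*(\X_a\times\X_b,\LL_\gamma)$$
contains all multiples of $e^N$.
\end{lemma}

\begin{proof}
The scalars in the second factor of $G'$ act trivially on $R_a\times R_b$ and with nonzero weight on $\Hom(\C^a,\C^b)$. This gives injectivity, as in Proposition \ref{P:perfect}. By Leray--Hirsch, the image in question is that of $H^*_{G'}(R_{a+b},\LL_\gamma)$.

The complement of $R_a\times R_b$ is covered by finitely many invariant open sets, on each of which an off-diagonal block of some generator of $\pi$ is nonzero. The class $e$ vanishes on each of these sets. So a power of $e$ vanishes on the complement, and it annihilates $H^*_{G'}(R_{a+b},R_a\times R_b;\LL_\gamma)$.
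\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{T:main} (3)]
The existence of $\phi$ is shown as in \cite[\S4.2]{DWW}. Consider the group of lifts of $\Tor(M)$ to the $H_1(M,\mathbb Z/n)$-cover. By Looijenga's theorem \cite[Thm.\ 2.5]{Lo}, for $g\geq3$ it acts on the first cohomology of the cover through an arithmetic subgroup of a product of groups $\mathsf{Sp}(2g-2,\mathbb R)$ and $\mathsf U(g-1,g-1)$. These groups have property (T), so the arithmetic group has finite abelianization. The Johnson homomorphism has infinite abelian image for $g\geq3$ \cite{Jo}. It is therefore nonzero on the kernel of this action, and that kernel maps into $\PT_n(M)$.

Now let $\phi\in\PT_n(M)$ satisfy $\tau(\phi)\neq0$. Choose $\gamma\in\Gamma_n$ of order two and a representative of $\phi$ in $\mathcal P_\gamma$. It acts non-trivially on $H^*(\X_4,\LL_\gamma)$ by Proposition \ref{P:four}.

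Suppose that it acts trivially on $H^*(\X_{a+2},\LL_\gamma)$. By Lemma \ref{L:levi}, it then acts trivially on $H^*(\X_a,\LL_\gamma)\otimes H^*(\X_2,\LL_\gamma)$. The second factor is nonzero by Proposition \ref{P:perfect} and \eqref{E:chains}, and it contains an invariant vector by Proposition \ref{P:small}. So $\phi$ acts trivially on $H^*(\X_a,\LL_\gamma)$.

By induction, $\phi$ acts non-trivially on $H^*(\X_n,\LL_\gamma)$, and hence on $H^*_{eq.}(\XX(n))$ by \eqref{E:det}. The action is unipotent by part (1), so it has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:kirwan}]
Suppose that tautological classes generate $H^*(\X_n)$ for some $n>4$. Apply Lemma \ref{L:levi} with $a=4$ to $z\otimes1$, where $z\in H^*(\X_4)$. Restrict the second factor to the $B\C^*$ given by the scalar automorphisms of the trivial representation, and take the leading coefficient. This shows that $z$ is tautological. So it suffices to treat $n=4$.

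Assume then that $H^*(\M_4)$ is generated by tautological classes. These extend $T$-equivariantly, so together with $s$ they generate $H^*_T(\M_4)$. Let $\G$ be the stack of Section \ref{S:critical}, which lies in the fixed locus of a cocharacter $(\lambda,1)$. The localization theorem provides a class $e'\in H^*(B(G_\lambda\times T))$, nonzero on this cocharacter, such that $e'H^*(\G)$ lies in the image of
$$H^*_T(\M_4)\otimes H^*(BG_\lambda)\longrightarrow H^*(\G)[s].$$
The leading coefficient of $e'$ in $s$ is a nonzero constant. Comparing leading coefficients, we find that $H^*(\G)$ is generated by K\"unneth components of the Chern classes of $E_+$ and $E_-$.

Fix a line bundle $C_0$ of degree $1-g$. Using Poincar\'e bundles normalized at $p$, map $J\times J$ to the locus $\varphi=0$ in $\N$ by
$$(x,y)\longmapsto(C,L_-,L_+)=(C_0\otimes x^{-1},\ x,\ x\otimes y).$$
Write $H^*(J\times J)=\Lambda^*H_x\otimes\Lambda^*H_y$. The first Chern classes of $E_\pm$ contribute $H_y$. The second Chern classes contribute the span of one class of bidegree $(2,0)$ and one of bidegree $(1,1)$. Hence in bidegree $(1,2g-1)$ the image of $H^*(\G)$ has dimension at most $\dim\Lambda^{2g-2}H_y=g(2g-1)$.

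On the other hand, by \eqref{E:slice} every class on $\N$ that vanishes on $\N^\circ$ comes from $\G$. Regard $H_x$ and $H_y$ as classes on $\N$, pulled back by $L_-$ and by $L_+\otimes L_-^{-1}$. Put $\zeta=c_1((L_-\otimes L_+^{-1})|_p)$. On $\N^\circ=\A\times S^\ell M$, the space $H_y$ and the class $\zeta$ restrict to generators of $H^*(S^\ell M)$, and $\zeta$ is ample there \cite{Mac}.

Let $b\in\Lambda^{\ell+1}H_y$. By the hard Lefschetz theorem there is a polynomial $P$ in $H_y$ and $\zeta$ such that $b-\zeta P$ vanishes on $\N^\circ$. So for every $a\in H_x$ the class $a(b-\zeta P)$ comes from $\G$. It restricts to $ab$ on $J\times J$, since $\zeta$ vanishes there. Thus the image of $H^*(\G)$ contains $H_x\otimes\Lambda^{2g-1}H_y$, which has dimension $4g^2>g(2g-1)$. This is a contradiction.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|c||}
\hline\hline
Rank & $\Tor(M)$ on the invariant part & Action of $\PT_n(M)$ & Reference\\
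\hline\hline
$n=2$ & trivial & trivial & \cite{DWW}\\
\hline
$n=3$ & trivial & trivial & Thm.\ \ref{T:main} (2)\\
\hline
$n=4$ & trivial & unipotent, non-trivial & Thm.\ \ref{T:main}\\
\hline
even $n\geq6$ & unipotent & unipotent, non-trivial & Thm.\ \ref{T:main} (1), (3)\\
\hline
odd $n\geq5$ & unipotent & unipotent & Thm.\ \ref{T:main} (1)\\
\hline\hline
\end{tabular}
\bigskip
\caption{Actions on $H^*_{eq.}(\XX(n))$ for $g\geq3$}
\end{table}

\end{document}
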